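# Convergent expansions for slow manifolds and their fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** For analytic slow–fast systems, the best general results on local approximation of slow manifolds and their fibres leave an error $O(e^{-c/\epsilon})$. We remove this error in the normally hyperbolic case. Adding one term to the classical recursion gives a series whose $n$th term is still $O(\epsilon^n)$ and is still computed from $n$ derivatives of the vector field at one point. For fixed $\epsilon$, this series converges to the exact slow manifold. A companion series converges to the exact nonlinear fibres. The dimensions, the hyperbolic fast spectrum and the slow dynamics are arbitrary. The error after $n$ terms is at most $C\binom{n+c/\epsilon}{n}^{-1}$, and we prove that no local method does better, apart from the value of $c$.

## 1. Introduction

Consider a real analytic system
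$$\dot x=\epsilon X(x,y),\qquad \dot y=Y(x,y),\qquad x\in\mathbb R^m,\quad y\in\mathbb R^d, \tag{1}$$
with a normally hyperbolic critical manifold $y=\eta_0(x)$. For small $\epsilon$ it has an invariant slow manifold $y=\eta(x)$, with stable and unstable fibres attached [5, 15]. The manifold gives the reduced model, and the fibres give its initial conditions. Both are defined by the behaviour of orbits over long times, and $\eta$ is in general only finitely differentiable.

Model reduction relies on *local methods*, whose $n$th step approximates these objects over a point $x_0$ from about $n$ derivatives of the vector field there. Examples are the expansion in powers of $\epsilon$, the Fraser–Roussel iteration [6], computational singular perturbation (CSP) and the zero-derivative principle. As Guckenheimer, Johnson and Meerkamp put it, the ideal is "an algorithm that computes the slow manifold exactly" [9].

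### Previous results

- CSP and the zero-derivative principle are accurate to any fixed order in $\epsilon$ [16, 17].
- Neishtadt [13] obtained a manifold that is invariant up to $O(e^{-c/\epsilon})$ by stopping an iteration after $O(1/\epsilon)$ steps. Kristiansen and Wulff [12] proved this for the Fraser–Roussel iteration.
- Kristiansen, Brøns and Starke [11] obtained the same accuracy for the tangent spaces of the fibres. They also obtained it for the curvature, provided no two fast eigenvalues sum to zero.
- De Maesschalck and Kenens [3] proved local Gevrey properties near regular points of the slow flow, and summability near nodes and foci. For earlier Gevrey theory see [1].
- For one slow variable, Nikolaev [14] proved Borel summability on complex domains that are invariant under the flows of $\lambda_i(x)^{-1}\partial_x$, where the $\lambda_i$ are the fast eigenvalues.

Neither iterating further nor Borel summation gives the exact manifold in general. Take $y\in\mathbb C\cong\mathbb R^2$ and
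$$\dot x=\epsilon,\qquad \dot y=\Lambda(y-g(x)),\qquad \Lambda=-1-i,\qquad g(x)=(x-i)^{-1}.$$
The Fraser–Roussel iterates are the partial sums of $\sum(\epsilon/\Lambda)^ng^{(n)}(x)$, which diverges for all real $x$ and all $\epsilon>0$. The unique bounded invariant graph is
$$\eta(x)=\frac\Lambda\epsilon\int e^{\Lambda(x-z)/\epsilon}g(z)\,dz,$$
integrated along the ray from $x$ in direction $-1$. The Borel sum is the same integral in direction $-1+i$. It does not exist at $x=1$. For $x>1$ it differs from $\eta(x)$ by a residue term of modulus $2\sqrt2\,\pi\epsilon^{-1}e^{-(x+1)/\epsilon}$.

### What is new

We give a local method that converges to the exact slow manifold (Theorem 1) and to the exact nonlinear fibres (Theorem 2). Its rate is optimal, uniformly in $n$ and $\epsilon$ (Theorem 3). The slow flow may be chaotic. The fast eigenvalues may be complex, may cross, may be resonant and may lie on both sides of the imaginary axis. To our knowledge, no convergent local method was previously known in this generality.

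The construction draws on three existing ideas. The first is to switch the slow dynamics on gradually, as in adiabatic switching and optimal balance [8]. The second is to replace a divergent series by a factorial series, as done for linear equations in [4]. The third is to view an invariant graph as a steady state of an evolution equation for graphs [7].

## 2. Results

Let $U\subset\mathbb R^m$ be any set, and let $U_\sigma$ be its open $\sigma$-neighbourhood in $\mathbb C^m$.

**Hypothesis (H).** There are $\sigma,M,\lambda>0$ such that:

1. $\eta_0$ is holomorphic on $U_\sigma$, and $|D\eta_0|\le M$.
2. $X$ and $Y$ are holomorphic and bounded by $M$ on $\{x\in U_\sigma,\ |y-\eta_0(x)|<\sigma\}$, and $Y(x,\eta_0(x))=0$.
3. For $x\in U_\sigma$, every eigenvalue of $A(x)=\partial_yY(x,\eta_0(x))$ has real part of modulus at least $\lambda$.

As in [11], the functions $X,Y,\eta_0$ may depend on $\epsilon$ in any way consistent with these bounds.

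### The slow manifold

Let $P_+(x)$ and $P_-(x)$ be the stable and unstable spectral projections of $A(x)$, and put $J=P_+-P_-$. Thus $J=I$ in the attracting case. Fix a constant $\kappa$, put $k=\kappa\epsilon$, and define a formal series $H(x,\zeta)=\sum_{n\ge0}\eta_n(x)\zeta^n$ by
$$k\zeta(1-\zeta)\,J\,\partial_\zeta H+\epsilon\zeta\,D_xH\,X(x,H)=Y(x,H). \tag{2}$$
Write $H_{<n}=\sum_{j<n}\eta_j\zeta^j$, and let $[\zeta^n]$ denote the coefficient of $\zeta^n$. Then (2) is the recursion
$$(A-nkJ)\eta_n=-(n-1)kJ\eta_{n-1}+[\zeta^n]\Big(\epsilon\zeta\,D_xH_{<n}\,X(x,H_{<n})-Y(x,H_{<n})\Big). \tag{3}$$
The matrix $A-nkJ$ is invertible for all $n$. By induction, $\eta_n=O(\epsilon^n)$, and $\eta_n(x)$ depends only on the derivatives of $X,Y$ of order at most $n$ at $(x,\eta_0(x))$. All $\eta_n$ with $n\ge1$ vanish at equilibria of (1).

For $\kappa=0$, the series $\sum\eta_n$ is the classical expansion. We show that it converges once $\kappa$ exceeds a constant independent of $\epsilon$. The rate is
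$$E_n(a)=\frac{n!}{(a+1)(a+2)\cdots(a+n)}=\int_0^\infty e^{-s}(1-e^{-s/a})^n\,ds. \tag{4}$$

For $0<S\le\infty$, an *$S$-slow orbit* is a solution $(\bar x,\bar y)$ of (1) such that
$$\bar x(t)\in U,\qquad |\bar y(t)-\eta_0(\bar x(t))|\le\delta_0\qquad\text{for }|t|<S.$$

**Theorem 1 (slow manifold).** Assume (H). There are positive constants $\mu\le1$, $\delta_0$, $\kappa_0$ and $C$, depending only on $m,d,\sigma,M,\lambda$, with the following property. Let
$$\kappa\ge\kappa_0,\qquad 0<k=\kappa\epsilon\le\mu/8,\qquad a=\frac{\mu}{2\kappa\epsilon}.$$
Let $(\bar x,\bar y)$ be an $S$-slow orbit, and put $x_0=\bar x(0)$.

(a) If $S=\infty$, then for all $n\ge1$
$$\Big|\bar y(0)-\sum_{j<n}\eta_j(x_0)\Big|\le CE_n(a).$$
Moreover, $\sum_{j\ge n}|D^\ell\eta_j(x_0)|\le C_\ell E_n(a)$ for $0\le\ell\le a-1$, where $C_\ell$ depends also on $\ell$.

(b) If $160/(\mu k)\le S<\infty$, then for $1\le n\le k^{-1}e^{kS/5}$
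$$\Big|\bar y(0)-\sum_{j<n}\eta_j(x_0)\Big|\le C\big(E_n(a)+e^{-\mu S/20}\big).$$

If $P_-=0$, the orbit is needed only for $-S<t\le0$.

When $U=\mathbb R^m$, which includes periodic slow variables, the slow manifold consists of $\infty$-slow orbits for small $\epsilon$ [15]. Part (a) then gives
$$\eta=\sum_{n=0}^\infty\eta_n\qquad\text{in }C^\ell,\text{ for every }\ell\le a-1 .$$
The rate satisfies
$$E_n(a)\le n!\,a^{-n},\qquad E_n(a)\le\Big(1+\frac n{a+1}\Big)^{-a}. \tag{5}$$
The second bound follows from $\log(1+a/j)\ge a/(a+j)$. So the error is $O(\epsilon^n)$ for fixed $n$ and $O(e^{-c/\epsilon})$ for $n\approx\epsilon^{-1}$, as for the known methods. It then continues to decrease: it is $O(\epsilon^{c/\epsilon})$ for $n\approx\epsilon^{-2}$, and it tends to zero.

Part (b) covers manifolds with boundary, where orbits leave $U$. There an $S$-slow orbit is determined by $x_0$ only up to an error exponentially small in $S$. The series reaches this kind of accuracy, since (5) gives $E_n(a)\le e^{-\mu S/10}$ for the largest permitted $n$.

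### The fibres

Let
$$\zeta_s=\frac{\zeta e^{-ks}}{1-\zeta+\zeta e^{-ks}},\qquad\text{so that}\qquad \frac{d\zeta_s}{ds}=-k\zeta_s(1-\zeta_s).$$
Primes denote $d/ds$. Define formal series in $\zeta$, with coefficients depending on $s\ge0$, by
$$\chi=\epsilon\zeta_s,\qquad x'=\chi X(x,y),\qquad x(0)=x_0,\qquad y=H(x,\zeta_s). \tag{6}$$
For small $v\in\operatorname{ran}P_+(x_0)$, we look for $(p,q)=\sum(p_n(s),q_n(s))\zeta^n$, with coefficients $O(e^{-\mu s})$, solving
$$\begin{aligned}p'&=\chi\,[X(x+p,y+q)-X(x,y)],\\ q'&=Y(x+p,y+q)-Y(x,y),\qquad P_+(x_0)q(0)=v.\end{aligned} \tag{7}$$
At order zero, $p_0=0$, and $\eta_0(x_0)+q_0$ is an orbit in the local stable manifold of the frozen equation $y'=Y(x_0,y)$. For $n\ge1$, a quadrature gives $p_n$, and $q_n$ solves a linear equation
$$q_n'=\partial_yY(x_0,\eta_0(x_0)+q_0)\,q_n+\text{known terms},\qquad P_+(x_0)q_n(0)=0. \tag{8}$$

**Theorem 2 (fibres).** The constants in Theorem 1 can be chosen so that the following also holds. The recursion for $(p_n,q_n)$ is uniquely solvable. Let $(\bar x,\bar y)$ be an $S$-slow orbit. Let $(\bar x+\bar p,\bar y+\bar q)$ be a second, possibly complex, solution of (1) with
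$$|\bar p(t)|+|\bar q(t)|\le\delta_0e^{-3\mu t}\qquad(0\le t<S),$$
and put $v=P_+(x_0)\bar q(0)$. Then
$$\Big|(\bar p(0),\bar q(0))-\sum_{j<n}(p_j(0),q_j(0))\Big|\le C\big(E_n(a)+e^{-\mu S/20}\big)$$
for $S$ and $n$ as in Theorem 1(a) or (b). If $S=\infty$, there is exactly one such second solution for each sufficiently small $v$.

For $S=\infty$, the initial points of these solutions form the local stable fibre through $(\bar x(0),\bar y(0))$. So the series converges to the whole nonlinear fibre. Time reversal leaves (2) unchanged and gives the unstable fibres. In the attracting case, $(x_0,v)$ are Fenichel's coordinates, in which the slow equation is exactly independent of the fast variables.

By Cauchy's estimate, the series may be differentiated in $v$. This gives convergent series for the tangent spaces, the curvatures and all higher derivatives of the stable and unstable fibres, with no nonresonance condition.

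### Optimality

A *local method of order $n$* is any rule whose output over $x_0$ depends on the system only through $\epsilon$ and the functions $y\mapsto\partial_x^j(X,Y)(x_0,y)$, $j<n$. The partial sums in Theorems 1 and 2 are of this kind.

**Theorem 3 (lower bound).** Consider the systems satisfying (H) with $U=\mathbb R$, $d\le2$, $\sigma=\pi/8$, $M=3$ and $\lambda=1$. Let $n\ge1$ and $\epsilon>0$. Every local method of order $n$ for $\eta(0)$ has error at least $E_n(1/\epsilon)$ on one of these systems. Every local method of order $n$ for the fibre point with coordinate $v$ has error at least $\frac12|v|E_n(2/\epsilon)$ on one of them.

For $0<c\le1$ we have $E_n(ca)\le E_n(a)^c$. Hence, for small $\epsilon$ and all $n$, the best worst-case error for $\eta$ lies between $E_n(1/\epsilon)$ and $CE_n(1/\epsilon)^c$. The recursion (3) gives the optimal number of correct digits up to a constant factor.

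### Plan of the proof

We construct approximations to $H$ indexed by $T\ge0$. The $T$th one is holomorphic in the disc $|\zeta|<(1-e^{-2k(T+1)})^{-1}$, and successive approximations differ by $O(e^{-2\mu T})$. Cauchy's estimate then produces the integral (4).

The difficulty is that for complex $\zeta$ the slow motion is complex and may leave the domain of analyticity. No fixed complex domain in $x$ can work up to $\zeta=1$, because $\eta$ need not be analytic. We use a domain that shrinks onto the real orbit as $\zeta\to1$ and $T\to\infty$. Its width is the weight of Lemma 5, which grows along characteristics faster than slow orbits can separate.

## 3. Preliminaries

Throughout, $C$ denotes constants depending only on $m,d,\sigma,M,\lambda$. The constant $\mu$ is fixed in Lemma 4. We then take a small $\delta>0$ and assume
$$\kappa\ge\kappa_0:=\delta^{-2},\qquad k\le\mu/8 .$$
Finitely many smallness conditions are imposed on $\delta$, the last in Lemma 11. Up to that point, $C$ is independent of $\delta$.

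### 3.1 Diagonal form

The matrices $A(x)$ lie in a compact set of hyperbolic matrices. Hence $P_\pm$ are bounded and holomorphic on $U_\sigma$. The matrices $B(x)=J(x)A(x)$ lie in a compact set of matrices with spectrum in the open left half-plane. The next lemma is standard; see [2].

**Lemma 4.** There are $\mu\in(0,1]$ and $\theta>0$ with the following property. Let $x(s)$ be a piecewise $C^1$ path in $U_{\sigma/2}$ with $|x'|\le\theta$, and let $K(s)$ be a matrix with $|K|\le\theta$. Then every solution of $u'=(B(x(s))+K(s))u$ satisfies
$$|u(s)|\le Ce^{-4\mu(s-s_0)}|u(s_0)|\qquad(s\ge s_0).$$

*Proof.* Put $Q=\int_0^\infty e^{B^*t}e^{Bt}dt$, so that $B^*Q+QB=-I$. By compactness and Cauchy's estimate, $Q$, $Q^{-1}$ and the first derivatives of $Q$ are bounded on $U_{\sigma/2}$. Thus $(u^*Qu)'\le-(1-C\theta)|u|^2$. Take $\theta$ small. ∎

For $u=(u_+,u_-)\in\mathbb C^d\times\mathbb C^d$, write $|u|=\max|u_\pm|$, $\tilde u=u_++u_-$ and $y=\eta_0(x)+\tilde u$. Define
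$$\begin{aligned}f(x,u)&=X(x,y),\\ R_\pm(x,u)&=\pm P_\pm\big(Y(x,y)-A\tilde u\big),\\ G_\pm(x,u)&=\pm\big((DP_\pm\, f)\tilde u-P_\pm D\eta_0\,f\big),\\ N_\pm(x,u,\zeta)&=R_\pm+\epsilon\zeta G_\pm .\end{aligned}$$
On $U_{\sigma/2}\times\{|u|\le\delta\}$, the functions $f,B,G_\pm$ and their first derivatives are bounded by $C$. There we also have $|R|+|\partial_xR|\le C|u|^2$ and $|\partial_uR|\le C|u|$. So if $\epsilon|\zeta|\le1/\kappa$, then
$$|N|\le C\delta^2,\qquad |\partial_xN|+|\partial_uN|\le C\delta. \tag{9}$$

Fix an $S$-slow orbit with $S\ge160/(\mu k)$, and put $\bar u_\pm=P_\pm(\bar x)(\bar y-\eta_0(\bar x))$. We choose $\delta_0$ so small that $|\bar u|\le\delta$. Since $AP_\pm=\pm BP_\pm$, differentiation gives
$$\dot{\bar x}=\epsilon f(\bar x,\bar u),\qquad \pm\dot{\bar u}_\pm=B(\bar x)\bar u_\pm+N_\pm(\bar x,\bar u,1). \tag{10}$$
Similarly, applying $\pm P_\pm$ to (2) shows that $h_\pm=P_\pm(H-\eta_0)$ formally solves
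$$k\zeta(1-\zeta)\partial_\zeta h_\pm\pm\epsilon\zeta\,D_xh_\pm\,f(x,h)=Bh_\pm+N_\pm(x,h,\zeta). \tag{11}$$
Because $nk-B$ is invertible, this is the only formal solution of (11) that vanishes at $\zeta=0$.

### 3.2 The weight

Put $b(T)=e^{-2k(T+1)}$ and
$$\mathcal D=\{(\zeta,T)\in\mathbb C\times[0,\infty):\ |\zeta|(1-b(T))<1\}.$$
On $\mathcal D$ define
$$\alpha=1-|\zeta|(1-b),\qquad \nu=\frac{|1-\zeta|}{|\zeta|+|1-\zeta|},\qquad w=\alpha+\nu,\qquad \beta=\min(1,|\zeta|).$$

**Lemma 5.** Let $(\zeta,T)\in\mathcal D$.

(i) We have
$$\epsilon|\zeta|\le1/\kappa,\qquad b/3\le w\le2,\qquad 1-\beta\le3w,\qquad |\zeta-\beta|\le6|\zeta|w.$$

(ii) If $0\le T_0\le T$, then $(\zeta,T_0)\in\mathcal D$ and
$$w(\zeta,T)\le w(\zeta,T_0)\le7e^{2k(T-T_0)}w(\zeta,T).$$

(iii) For $0\le s\le T$ we have $(\zeta_s,T-s)\in\mathcal D$, and $w_s=w(\zeta_s,T-s)$ satisfies
$$w_s'\ge\frac k5|\zeta_s|\,w_s,\qquad w_s\le7e^{2ks}w_0 .$$

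*Proof.* Since $|\zeta|+|1-\zeta|\le1+2|1-\zeta|$, we have $\min(1,|1-\zeta|)\le3\nu$. On $\mathcal D$,
$$|\alpha-b|=\big|1-|\zeta|\big|(1-b)\le\min(1,|1-\zeta|)\le3\nu .$$
Hence
$$b\le3w,\qquad w\le b+4\nu\le7w. \tag{12}$$
Also $1-b\ge1-e^{-2k}\ge k$, so $|\zeta|\le1/k$. Next, $1-\beta\le\min(1,|1-\zeta|)\le3\nu$. If $|\zeta|\le1$, then $|\zeta-\beta|\le2|\zeta|\min(1,|1-\zeta|)\le6|\zeta|\nu$. If $|\zeta|>1$, then $|\zeta-1|\le3|\zeta|\nu$. This proves (i). Part (ii) follows from (12) and the monotonicity of $b$.

For (iii), as long as $(\zeta_s,T-s)\in\mathcal D$ we have $b'=2kb$ and $|\zeta_s|'=-k|\zeta_s|(1-\operatorname{Re}\zeta_s)$. Therefore
$$\alpha'=k|\zeta_s|\big(1+b-(1-b)\operatorname{Re}\zeta_s\big)\ge k|\zeta_s|(b+\alpha).$$
So $\alpha$ does not decrease, and the curve stays in $\mathcal D$.

The case $\zeta=0$ is trivial. Otherwise $1/\zeta_s-1=e^{ks}(1/\zeta-1)$, so $\nu'=k\nu(1-\nu)$. If $|\zeta_s|\le2$, then $1-\nu\ge|\zeta_s|/5$, and the lower bound for $w_s'$ follows. If $|\zeta_s|>2$, then $b>1/2\ge w_s/4$, and it follows again. Finally $(b+4\nu)'\le2k(b+4\nu)$, so (12) gives the upper bound for $w_s$. ∎

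## 4. An evolution problem

We solve, in integrated form, the initial value problem
$$\partial_Th_\pm+k\zeta(1-\zeta)\partial_\zeta h_\pm\pm\epsilon\zeta\,D_xh_\pm\,f(x,h)=Bh_\pm+N_\pm,\qquad h|_{T=0}=0 .$$
Its steady states solve (11). It has two families of characteristics. Near $\zeta=1$, the family with sign $+$ follows the orbit into the past, and the family with sign $-$ follows it into the future.

### 4.1 A comparison lemma

Fix $(\zeta,T)\in\mathcal D$ and a sign $\pm$. A *track* is a pair of continuous functions on $[0,T]$ such that
$$x(s)\in U_{\sigma/2},\qquad |g(s)|\le\delta,\qquad x'=\mp\epsilon\zeta_sf(x,g).$$
Then $|x'|\le M/\kappa\le\theta$. Define $\Phi$ by $\partial_s\Phi(s_0,s)=\Phi(s_0,s)B(x(s))$ and $\Phi(s_0,s_0)=I$. Lemma 4, applied to the reversed path, gives
$$|\Phi(s_0,s)|\le Ce^{-4\mu(s-s_0)}\qquad(s\ge s_0).$$
Put
$$\mathcal I(x,g)=\int_0^T\Phi(0,s)\,N_\pm(x(s),g(s),\zeta_s)\,ds .$$
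By (9), $|\mathcal I|\le C\delta^2$.

**Lemma 6.** Let $(x_1,g_1)$ and $(x_2,g_2)$ be tracks such that each segment $[x_1(s),x_2(s)]$ lies in $U_{\sigma/2}$. Suppose that, for some $r\ge0$,
$$|x_1(0)-x_2(0)|\le r,\qquad |g_1-g_2|\le|x_1-x_2|+re^{2\mu s}.$$
Then
$$|x_1-x_2|\le re^{2\mu s},\qquad |g_1-g_2|\le2re^{2\mu s},\qquad |\mathcal I(x_1,g_1)-\mathcal I(x_2,g_2)|\le r/2 .$$

*Proof.* We have $|x_1'-x_2'|\le C\delta^2(|x_1-x_2|+re^{2\mu s})$. If $C\delta^2\le\mu$, Gronwall's inequality gives the first two bounds. Next,
$$|\Phi_1(0,s)-\Phi_2(0,s)|=\Big|\int_0^s\Phi_1(0,\tau)\big(B(x_1(\tau))-B(x_2(\tau))\big)\Phi_2(\tau,s)\,d\tau\Big|\le Cre^{-2\mu s}.$$
By (9), the integrands defining $\mathcal I$ differ by at most $C\delta re^{-2\mu s}$. Integrate and take $\delta$ small. ∎

### 4.2 Existence

Call $t\in\mathbb R$ an *anchor* for $(x,\zeta,T)$ if $(\zeta,T)\in\mathcal D$ and
$$|x-\bar x(t)|<\frac\sigma4\,w(\zeta,T),\qquad |t|+\frac5k\log\frac2{w(\zeta,T)}<S. \tag{13}$$
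The second condition is vacuous if $S=\infty$. Let $\Omega$ be the set of triples that have an anchor. It is relatively open in $U_{\sigma/2}\times\mathbb C\times[0,\infty)$. By Lemma 5(ii), an anchor remains an anchor when $T$ is decreased.

For an integer $j\ge0$, let $\mathcal F_j$ be the set of continuous maps $h:\Omega\cap\{T\le j\}\to\mathbb C^{2d}$ that are holomorphic in $(x,\zeta)$ and satisfy
$$|h|\le\delta,\qquad |D_xh|\le1,\qquad |h(x,\zeta,T)-\bar u(t)|\le w(\zeta,T)\ \text{ for every anchor }t. \tag{14}$$
This set is complete in the supremum metric.

Let $h\in\mathcal F_j$. The *characteristic* of $h$ with sign $\pm$, starting at $(x,\zeta,T)$, is defined by
$$x'=\mp\epsilon\zeta_sf(x,g),\qquad x(0)=x,\qquad g(s)=h(x(s),\zeta_s,T-s).$$
Given an anchor $t$ of the starting point, put $\beta_s=\min(1,|\zeta_s|)$ and $t_s=t\mp\int_0^s\beta_\tau\,d\tau$.

**Lemma 7.** The characteristic exists on $[0,T]$, and $t_s$ is an anchor for $(x(s),\zeta_s,T-s)$.

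*Proof.* While $t_s$ is an anchor, (10), (13), (14) and Lemma 5 give
$$\Big|\frac d{ds}\big(x(s)-\bar x(t_s)\big)\Big|=\epsilon\,\big|\zeta_sf(x,g)-\beta_sf(\bar x,\bar u)\big|\le C\epsilon|\zeta_s|w_s\le\frac{5C}{\kappa}\,w_s'\le\frac\sigma4\,w_s' .$$
Also $|t_s'|\le|\zeta_s|\le\frac5k(\log w_s)'$. So the margins in both inequalities (13) do not decrease, and the characteristic cannot leave $\Omega$. ∎

Characteristics are therefore tracks. Note that $t_s$ and $w_s$ do not depend on $h$ or $x$. Thus all characteristics with the same $\zeta$, $T$, sign and anchor lie at time $s$ in the same ball
$$\{x:\ |x-\bar x(t_s)|<\sigma w_s/4\}. \tag{15}$$
On this ball, $h(\cdot,\zeta_s,T-s)$ is defined and 1-Lipschitz.

Define $(\Gamma h)_\pm(x,\zeta,T)$ to be $\mathcal I$ evaluated on the characteristic with sign $\pm$.

**Proposition 8.** There is a map $h$ on $\Omega$ whose restrictions belong to every $\mathcal F_j$ and satisfy $\Gamma h=h$.

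*Proof.* Let $h\in\mathcal F_j$. By the dependence of solutions of differential equations on initial data, $\Gamma h$ is continuous, and it is holomorphic in $(x,\zeta)$. We have $|\Gamma h|\le C\delta^2\le\delta$. Lemma 6, applied to two nearby starting points with a common anchor, gives $|D_x\Gamma h|\le1/2$.

To check the last condition in (14), evaluate $\bar x$ and $\bar u$ at $t_s$. By (10),
$$\frac d{ds}\big(\Phi(0,s)\bar u_\pm\big)=\Phi(0,s)\big(\rho-N_\pm(x,g,\zeta_s)\big),$$
where
$$\begin{aligned}\rho={}&\big(B(x)-\beta_sB(\bar x)\big)\bar u_\pm+\big(R_\pm(x,g)-\beta_sR_\pm(\bar x,\bar u)\big)\\&+\epsilon\big(\zeta_sG_\pm(x,g)-\beta_sG_\pm(\bar x,\bar u)\big).\end{aligned}$$
The quantities $|x-\bar x|$, $|g-\bar u|$ and $1-\beta_s$ are at most $Cw_s$. So the first two terms are at most $C\delta w_s$. The third is at most $C\epsilon|\zeta_s|w_s\le C\delta^2w_s$.

Now integrate, using $w_s\le7e^{2ks}w_0$ and $e^{-4\mu T}\le Cb(T)\le Cw_0$. For small $\delta$ this gives
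$$|(\Gamma h)_\pm-\bar u_\pm(t)|\le C\delta e^{-4\mu T}+C\delta\int_0^Te^{-4\mu s}w_s\,ds\le C\delta w_0\le w_0/9. \tag{16}$$
Hence $\Gamma$ maps $\mathcal F_j$ into itself. Lemma 6 with $r=\sup|h^1-h^2|$ shows that it is a contraction.

It remains to show that $\mathcal F_j$ is nonempty. We have $0\in\mathcal F_0$, since $w(\zeta,0)\ge b(0)/3>1/4$. Suppose that $h\in\mathcal F_j$ is a fixed point. Extend it by setting $h(x,\zeta,T)=h(x,\zeta,j)$ for $j\le T\le j+1$. By Lemma 5(ii), $w(\zeta,j)\le9w(\zeta,T)$ for these $T$. So (16) shows that the extension belongs to $\mathcal F_{j+1}$.

By induction, every $\mathcal F_j$ contains a fixed point. These agree on their common domains, by uniqueness. ∎

### 4.3 The limit $T\to\infty$

From now on $h$ is the map of Proposition 8.

**Proposition 9.**

(i) If $T,T'\ge0$ and $(x,\zeta,T+T')\in\Omega$, then
$$|h(x,\zeta,T+T')-h(x,\zeta,T)|\le C\delta e^{-2\mu T}.$$
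For each sign, the characteristics $(x(s),g(s))$ starting at these two points differ by at most $C\delta e^{-2\mu(T-s)}$ on $[0,T]$.

(ii) If $t$ is an anchor for $(\bar x(t),1,T)$, then
$$|h(\bar x(t),1,T)-\bar u(t)|\le C\delta e^{-2\mu T}.$$
The characteristic starting at this point differs from $(\bar x,\bar u)(t\mp s)$ by at most $C\delta e^{-2\mu(T-s)}$ on $[0,T]$.

(iii) On $V=\{|x-x_0|<\sigma/8,\ |\zeta|<1/2\}$, the maps $h(\cdot,\cdot,T)$ converge uniformly to a holomorphic map $h^\infty$. The Taylor series in $\zeta$ of $\eta_0+h^\infty_++h^\infty_-$ is $H$.

*Proof.* (i) Fix $T'$ and $T_1<\infty$. Let $\Theta$ be the supremum of
$$e^{2\mu T}|h(x,\zeta,T+T')-h(x,\zeta,T)|$$
over all such points with $T\le T_1$. It is finite.

Let $(x_1,g_1)$ start at $(x,\zeta,T)$ and $(x_2,g_2)$ at $(x,\zeta,T+T')$, and use the same anchor for both. For $s\le T$, both $x_1(s)$ and $x_2(s)$ lie in the ball (15) belonging to the first characteristic. Hence
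$$|g_1-g_2|\le|x_1-x_2|+\Theta e^{-2\mu(T-s)}.$$
Apply Lemma 6 with $r=\Theta e^{-2\mu T}$. The remaining integral over $[T,T+T']$ is at most $C\delta^2e^{-4\mu T}$. Therefore $\Theta\le\Theta/2+C\delta^2$, uniformly in $T_1$. The bound on the characteristics also comes from Lemma 6.

(ii) For $\zeta=1$, the pair $(x_2,g_2)(s)=(\bar x,\bar u)(t\mp s)$ is a track, and $t\mp s$ is an anchor for $(x_2(s),1,T-s)$. By (10),
$$\bar u_\pm(t)=\mathcal I(x_2,g_2)+\Phi_2(0,T)\,\bar u_\pm(t\mp T).$$
Let $\Theta$ be the supremum of $e^{2\mu T}|h(\bar x(t),1,T)-\bar u(t)|$ over all such pairs $(t,T)$ with $T\le T_1$. The argument in (i) gives $\Theta\le\Theta/2+C\delta$.

(iii) On $V$ we have $w>1/2$, so $0$ is an anchor for every $T$. Convergence follows from (i).

The tail of a characteristic is again a characteristic. Hence $\Gamma h=h$ implies that, along a characteristic with sign $\pm$,
$$g_\pm'=-B(x)g_\pm-N_\pm(x,g,\zeta_s).$$
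Integrate this over a short interval $[0,s]$, let $T\to\infty$, and differentiate at $s=0$. It follows that $h^\infty$ solves (11).

At $\zeta=0$, equation (11) reads $Bh^\infty_\pm+R_\pm=0$. Thus $|h^\infty|\le C\delta|h^\infty|$ there, and so $h^\infty(x,0)=0$. Formal uniqueness for (11) completes the proof. ∎

## 5. Proof of Theorem 1

Put $w_*=2e^{-kS/5}$, with $w_*=0$ if $S=\infty$. The set of $\zeta$ for which $0$ is an anchor for $(x_0,\zeta,j)$ is
$$W_j=\{\zeta:\ |\zeta|(1-b(j))<1,\ w(\zeta,j)>w_*\}.$$
These sets decrease with $j$, and each contains the disc $|\zeta|<1-w_*$.

**Lemma 10.** For $j\ge0$ let $F_j$ be a holomorphic vector-valued function on $W_j$, and put $F_{-1}=0$. Suppose that, for a constant $L$ and a vector $F_*$,
$$|F_j-F_{j-1}|\le Le^{-2\mu j}\ \text{ on }W_j,\qquad |F_j(1)-F_*|\le Le^{-2\mu j}\ \text{ whenever }1\in W_j .$$
Let $\sum c_i\zeta^i$ be the Taylor series of $\lim F_j$. Then, for $1\le n\le k^{-1}e^{kS/5}$,
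$$\Big|F_*-\sum_{i<n}c_i\Big|\le CL\big(E_n(a)+e^{-\mu S/20}\big).$$

*Proof.* Write $F_j-F_{j-1}=\sum_ic_{ij}\zeta^i$, so that $c_i=\sum_jc_{ij}$. Let $j_*=\lfloor S/20\rfloor$, or $j_*=\infty$ if $S=\infty$.

For $j\le j_*$ we have $w\ge b(j)/3>w_*$, because $kS\ge160$. So $W_j$ is the whole disc of radius $1/(1-b(j))$. Cauchy's estimate gives
$$\sum_{i\ge n}|c_{ij}|\le Le^{-2\mu j}\,\frac{(1-b(j))^n}{b(j)}\le CL\int_{j+1}^{j+2}\mu e^{-\mu s}(1-e^{-2ks})^n\,ds. \tag{17}$$
Here we used $1/b(j)\le e^{\mu(j+1)}$. By (4), the sum of (17) over $j\le j_*$ is at most $CLE_n(a)$. If $S=\infty$, then $F_*=\sum_{i,j}c_{ij}$, and the proof is complete.

If $S<\infty$, write
$$F_*-\sum_{i<n}c_i=\big(F_*-F_{j_*}(1)\big)+\sum_{j\le j_*}\sum_{i\ge n}c_{ij}-\sum_{j>j_*}\sum_{i<n}c_{ij}.$$
The first term is at most $CLe^{-\mu S/10}$, and the second has just been estimated. For the third, use Cauchy's estimate on the disc of radius $1-w_*\ge e^{-2w_*}$. This bounds it by
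$$CLe^{-\mu S/10}\,w_*^{-1}e^{2nw_*}\le CL\exp\Big(-\frac{\mu S}{10}+\frac{kS}5+\frac4k\Big)\le CLe^{-\mu S/20},$$
since $k\le\mu/8$ and $S\ge160/(\mu k)$. ∎

Apply Lemma 10 with
$$F_j(\zeta)=(h_++h_-)(x_0,\zeta,j),\qquad F_*=\bar y(0)-\eta_0(x_0).$$
Parts (i) and (ii) of Proposition 9 give the hypotheses. Part (iii) gives $c_0=0$ and $c_i=\eta_i(x_0)$ for $i\ge1$. This proves the error bounds in (a) and (b).

For the derivative bounds, let $S=\infty$. By Lemma 5(i), the estimate for $F_j-F_{j-1}$ remains valid when $x_0$ is replaced by any $x$ with $|x-x_0|<\sigma b(j)/12$. So taking $\ell$ derivatives in $x$ costs a factor $C_\ell b(j)^{-\ell}$. If $\ell+1\le a$, then $b(j)^{-\ell-1}\le e^{\mu(j+1)}$. The final bound in (17) therefore holds for the derivatives, with $C_\ell$ in place of $C$. Summing over $j$ gives the claim.

If $P_-=0$, omit the components $u_-$ and $h_-$, and allow only anchors $t\le0$. The remaining characteristics have $t_s\le t$, so the same proof uses only the past of the orbit. ∎

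## 6. Proof of Theorem 2

A *background* is a triple of functions $(x,y,\chi)$ on $[0,\infty)$. The path $x$ is continuous and piecewise $C^1$ in $U_{\sigma/2}$, the functions $y$ and $\chi$ are piecewise continuous, and
$$x(0)=x_0,\qquad |x'|\le M/\kappa,\qquad |y-\eta_0(x)|\le2\delta,\qquad |\chi|\le1/\kappa .$$
Problem (7) makes sense for any background. Put
$$\|(p,q)\|_\gamma=\sup_{s\ge0}e^{\gamma s}\max\big(|p(s)|/\delta,\ |q(s)|\big).$$

**Lemma 11.** There is $\delta_1>0$ such that the following holds for every background and every $v\in\operatorname{ran}P_+(x_0)$ with $|v|\le\delta_1$.

(i) Problem (7) has a unique solution with $\|(p,q)\|_\mu\le\delta$. It satisfies $\|(p,q)\|_{3\mu}\le C|v|$. It is holomorphic in $v$ and in any parameter on which the background depends holomorphically.

(ii) Suppose that $\|(\tilde p,\tilde q)\|_\mu\le\delta$ and $P_+(x_0)\tilde q(0)=v$, and that $(\tilde p,\tilde q)$ satisfies the differential equations in (7) up to errors bounded by $re^{-\mu s}$. Then $\|(\tilde p-p,\tilde q-q)\|_\mu\le Cr/\delta$.

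*Proof.* Evaluate $A$ and $P_\pm$ at $x(s)$. Following Kato [10], put $K=P_+'P_+-P_+P_+'$. Then $|K|\le C\delta^2$ and $P_+'=KP_+-P_+K$. So the propagator $\Xi(s,\tau)$ of $A+K$ preserves the splitting given by $P_\pm$. Since $A=\pm B$ on $\operatorname{ran}P_\pm$, Lemma 4 gives
$$|\Xi(s,\tau)P_\pm(\tau)|\le Ce^{-4\mu|s-\tau|}\qquad\text{for }\pm(s-\tau)\ge0 .$$

Write (7) as $p'=\mathcal X$ and $q'=(A+K)q+\mathcal Y$. For solutions of finite norm it is equivalent to
$$\begin{aligned}p(s)&=-\int_s^\infty\mathcal X\,d\tau,\\ q(s)&=\Xi(s,0)v+\int_0^s\Xi(s,\tau)P_+\mathcal Y\,d\tau-\int_s^\infty\Xi(s,\tau)P_-\mathcal Y\,d\tau .\end{aligned}$$
Both $\mathcal X$ and $\mathcal Y$ vanish at $p=q=0$. For $|p|,|q|\le\delta$, the function $\mathcal X$ has Lipschitz constant $C\delta^2$. The function $\mathcal Y$ has Lipschitz constant $C$ in $p$ and $C\delta$ in $q$.

So for $\gamma=\mu$ and $\gamma=3\mu$, the right-hand side has Lipschitz constant $C\delta\le1/2$ on the ball $\|(p,q)\|_\gamma\le\delta$. It maps this ball into itself if $\delta_1$ is small. The contraction principle gives (i), with holomorphy inherited from the iterates. The errors in (ii) change the right-hand side by at most $Cr/\delta$ in the norm $\|\cdot\|_\mu$, which proves (ii). ∎

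Now fix $\delta$. Take $\delta_0\le\delta^2$ so small that $|v|\le\delta_1$ in Theorem 2. If $S=\infty$, then $(\bar x,\bar y,\epsilon)$ is a background, and Lemma 11(i) gives the last assertion of the theorem.

**The approximations.** For $\zeta\in W_j$, let $(x,g)$ be the characteristic with sign $-$ starting at $(x_0,\zeta,j)$. Define the $j$th background by
$$(x,y,\chi)=\begin{cases}\big(x(s),\ \eta_0(x(s))+g_+(s)+g_-(s),\ \epsilon\zeta_s\big),&0\le s\le j,\\ \big(x(j),\ \eta_0(x(j)),\ 0\big),&s>j.\end{cases}$$
Let $(p^j,q^j)$ be the corresponding solution of (7), and put $F_j(\zeta)=(p^j(0),q^j(0))$. This function is holomorphic and bounded by $C$ on $W_j$. We verify the hypotheses of Lemma 10 with $F_*=(\bar p(0),\bar q(0))$.

**Successive differences.** Let $j\ge1$ and $\zeta\in W_j$. The backgrounds with indices $j-1$ and $j$ differ by at most $Ce^{-2\mu(j-s)}$ for all $s\ge0$. For $s\le j-1$ this is Proposition 9(i). For $s>j-1$ it holds because their difference is bounded.

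The right-hand sides of (7) are Lipschitz in $(x,y,\chi)$ with constant $C(|p|+|q|)$. Hence $(p^{j-1},q^{j-1})$ solves the $j$th problem up to an error
$$Ce^{-2\mu(j-s)}e^{-3\mu s}=Ce^{-2\mu j}e^{-\mu s}.$$
By Lemma 11(ii),
$$\|(p^j-p^{j-1},\,q^j-q^{j-1})\|_\mu\le Ce^{-2\mu j}. \tag{18}$$

**The value at $\zeta=1$.** Suppose that $1\in W_j$. Then $b(j)>w_*$, so $j+1<S$. By Proposition 9(ii), the $j$th background at $\zeta=1$ differs from $(\bar x,\bar y,\epsilon)$ by at most $Ce^{-2\mu(j-s)}$ on $[0,j]$.

Multiply $(\bar p,\bar q)$ by a cutoff that equals $1$ on $[0,j]$, is linear on $[j,j+1]$ and vanishes afterwards. The product solves the $j$th problem up to an error $Ce^{-2\mu j}e^{-\mu s}$. On $[0,j]$ this follows as above, and on $[j,j+1]$ every term is $O(e^{-3\mu s})$. Lemma 11(ii) gives $|F_j(1)-F_*|\le Ce^{-2\mu j}$.

**The Taylor coefficients.** For $|\zeta|<1/4$ we have $|\zeta_s|\le\frac14e^{-3ks/4}$. Hence $|x(s)-x_0|\le M/(3\kappa)$, which is less than $\sigma/8$ by the choice of $\delta$. So the characteristics stay in $V$.

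By Proposition 9, the backgrounds converge as $j\to\infty$, locally uniformly in $s$, to a solution of (6) that is holomorphic in $\zeta$. By (18), the pairs $(p^j,q^j)$ converge to a solution of (7) for this background. The limit is holomorphic in $\zeta$ and is $O(e^{-\mu s})$ uniformly. Its Taylor coefficients are therefore $O(e^{-\mu s})$ and solve the formal recursion.

The recursion has no other solution. The term $q_0$ is unique by Lemma 11. Each $p_n$ is determined by its derivative and its decay. The homogeneous version of (8) has only the zero solution of size $O(e^{-\mu s})$, by the contraction in Lemma 11, since its coefficient matrix is within $C\delta$ of $A(x_0)$.

Thus the Taylor coefficients of $\lim F_j$ are $(p_i(0),q_i(0))$, and Lemma 10 proves Theorem 2. ∎

## 7. Proof of Theorem 3

Let $g(x)=\tanh^nx$. It vanishes to order $n$ at $0$, and $|g|\le1$ for $|\operatorname{Im}x|\le\pi/4$. By Cauchy's estimate, $|g'|\le8/\pi<3$ for $|\operatorname{Im}x|<\pi/8$. Also $\tanh u\ge1-e^{-u}$ for $u\ge0$.

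The two systems
$$\dot x=\epsilon,\qquad \dot y=-y\pm g(x)$$
satisfy (H), and a local method of order $n$ gives the same output for both at $x_0=0$. Their slow manifolds have
$$\eta(0)=\pm\int_0^\infty e^{-s}g(-\epsilon s)\,ds .$$
These two values are opposite. By (4), their modulus is at least
$$\int_0^\infty e^{-s}(1-e^{-\epsilon s})^n\,ds=E_n(1/\epsilon).$$
So the output misses one of them by at least this amount.

For the fibres, take
$$\dot x=\epsilon,\qquad \dot y_1=-y_1,\qquad \dot y_2=y_2\pm g(x)y_1 .$$
The slow manifold is $y=0$. On the stable fibre through the origin, the point with $y_1=v$ has
$$y_2=\mp v\int_0^\infty e^{-2s}g(\epsilon s)\,ds .$$
Its modulus is at least $\frac12|v|E_n(2/\epsilon)$, and the same argument applies. ∎

## 8. The hypotheses

Analyticity cannot be weakened to $C^\infty$. In the first example of Section 7, a bump function $g$ supported in $x<0$ changes $\eta(0)$ without changing any derivative of the vector field at $x=0$.

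Normal hyperbolicity cannot be weakened to invertibility of $A$. Neishtadt's normally elliptic example, reproduced in [11], has no invariant slow manifold for a sequence of values $\epsilon\to0$. The exponential estimates of [11–13] cover that case, and our theorems do not.

Theorem 3 measures the information a method uses. We make no claim about arithmetic cost or about the stability of (3) under rounding.
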